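# Optimality of the $H^1$ regularity of the stress in dynamic and quasi-static perfect plasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stress in a perfectly plastic von Mises body is known to have a locally square integrable gradient. We prove that neither the order of differentiability nor the exponent of integrability can be raised, even for $C^\infty$ data. In dimension three, for every isotropic elasticity tensor, we construct smooth loads for which all estimates of the stress in $W^{s,1}_{loc}$, $s>1$, and in $W^{1,p}_{loc}$, $p>2$, fail. This is done for the dynamical model in an arbitrary domain, and for the quasi-static model with periodic boundary conditions. In the dynamic case the stress can also become unbounded at an interior point.

## 1. Introduction

A metal loaded beyond its yield limit records its history in a field of residual stresses. In linear elasticity, smooth loads give smooth stresses. Plastic flow destroys this property, since the gradient of the stress may jump across the boundary of a plastic zone. The basic question of the regularity theory is how much worse than such a jump the stress can become.

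We study this question for the classical Prandtl–Reuss model in dimension three. The velocity $v$ and the Cauchy stress $\sigma$ satisfy
$$
\begin{cases}
\varrho\,\dot v-\operatorname{div}\sigma=f,\\
\mathbf A\dot\sigma+\tfrac12\lambda\sigma_D=Ev+\dot{\mathsf E},\\
\sigma\in\mathbf K,\qquad \lambda\ge0,\qquad \lambda\,(2-|\sigma_D|^2)=0.
\end{cases}\tag{1.1}
$$
Here $Ev$ is the symmetric gradient, $\sigma_D$ is the deviatoric part of $\sigma$, and $\frac12\lambda\sigma_D$ is the plastic strain rate. We have $\varrho=1$ in dynamics and $\varrho=0$ in the quasi-static case. In suitable units, the isotropic compliance tensor and the von Mises set are
$$
\mathbf A\sigma=\tfrac12\sigma_D+\frac{\operatorname{tr}\sigma}{9\kappa}\,\mathrm{Id},\qquad \mathbf K=\{\sigma:\ |\sigma_D|^2\le2\},
$$
with an arbitrary bulk modulus $\kappa>0$. The matrix $\mathsf E(t)$ is the prescribed mean strain in periodic problems, and is zero otherwise. For the existence theory see [7, 16].

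Seregin [14] proved that $\sigma\in H^1_{loc}$ in the static model. The quasi-static case is due to Bensoussan and Frehse [4], see also Demyanov [8]. In dynamics, Mifsud [12] obtained $H^1$ regularity for short times and compactly supported data. Babadjian, Giacomini and Mora [2] proved it for all times, in both evolutionary models and for all $C^2$ positively curved yield surfaces. It is also known that the quasi-static stress rate has half a derivative [9] and that the quasi-static stress lies in $BMO$ [5]. The known examples of singular behavior concern the displacement [8] or the boundary [2, 15]; see also [6]. We know of no result in the literature that decides whether, for smooth data, the interior stress of (1.1) is better than $H^1$. A jump of the gradient would leave room for $W^{1,\infty}$ and for every $H^s$ with $s<3/2$.

We show that $H^1$ is optimal. In the dynamical model, a body initially at rest and unstressed can be driven by a compactly supported $C^\infty$ force to a state with
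$$
\sigma(T)\notin W^{s,1}\ \text{ for all } s>1,\qquad \sigma(T)\notin W^{1,p}\ \text{ for all } p>2,\qquad \sigma(T)\notin L^\infty
$$
(Theorem 4.3). In the periodic quasi-static model there are $C^\infty$ loads for which the $W^{s,1}(\omega)$ and $W^{1,p}(\omega)$ norms of the stress are not integrable in time, for all such $s$ and $p$ and every open set $\omega$ (Theorem 5.1).

The proofs use three mechanisms.

*Folding.* Consider a stress depending only on $x_3$, with $\sigma_{13}$ close to the yield value. The two in-plane deviatoric components are then confined to a very small disc, and each layer $\{x_3=\text{const}\}$ follows a sweeping process in the sense of Moreau [13]. Since the disc is small, a very small load turns its tangent line through a half turn. This folds a segment of residual stresses onto itself, almost without changing its length. Iterating, as in Smale's horseshoe, we obtain $3^N$ oscillations from $N$ load cycles, while the slope remains of the same order.

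*Concentration.* We then make the layers slip over each other. Each layer acts as an elastic string, which collects the energy of the oscillations and deposits a fixed part of it in narrow strips. This excludes higher integrability. Infinitely many such constructions are superposed at shrinking scales, a device familiar from transport equations [1].

*Focusing.* Two unloading fronts collide and emit a spherical acceleration wave. The wave converges self-similarly and leaves behind a multiple of the logarithmic stress field of the classical plastic spherical shell [10]. Self-similar implosions go back to Guderley, and converging shocks in elasto-plastic solids were studied by approximate methods in [11]. Our solution has no shocks.

Section 2 contains the notion of solution and a stability estimate. Folding and concentration are carried out in Section 3, for both models at once. Sections 4 and 5 treat the dynamical and the quasi-static model. Two elementary lemmas are proved in the Appendix.

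## 2. Preliminaries

### 2.1. Notation

We set $\mathbb T=\mathbb R/\mathbb Z$, $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $c=\sqrt{\kappa+4/3}$. The $L^p$ norm on a torus is $\|\cdot\|_p$. We identify $\mathbb C$ with $\mathbb R^2$, denote all scalar products by a dot, and put
$$
S=2e_1\odot e_3,\qquad Z(z)=2(\operatorname{Re}z)\,e_1\odot e_2+(\operatorname{Im}z)(e_1\otimes e_1-e_2\otimes e_2).
$$
Thus $\tau S+Z(z)\in\mathbf K$ if and only if $\tau^2+|z|^2\le1$. A *loading* is a $C^\infty$ pair $(f(x,t),\dot{\mathsf E}(t))$.

### 2.2. Solutions

For $\varrho=1$, a solution is a pair $(v,\sigma)$ which belongs to $L^\infty(0,T;L^2_{loc}(\mathbb R^3))$, together with its first derivatives in $(x,t)$, and satisfies (1.1) almost everywhere. There is exactly one solution for each loading and each $H^1_{loc}$ initial state with $\sigma(0)\in\mathbf K$. Differences between solutions propagate with speed at most $c$.

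These facts are standard, see [3, 12]. The Yosida approximations are $L^2$ contractions commuting with translations, which bounds their first derivatives. Finite speed of propagation follows from the monotonicity of the flow rule and the inequality $2|\sigma n\cdot v|\le c\,(|v|^2+\mathbf A\sigma\cdot\sigma)$ for $|n|=1$. It also removes any need for decay at infinity.

For $\varrho=0$ we work on $\mathbb T^3$, under the safe load condition $f=-\operatorname{div}\rho$ with $\rho$ smooth and $|\rho|\le1$. This holds when $f$ is small and has zero mean. Let
$$
\mathcal K(t)=\{\tau\in L^2:\ \tau\in\mathbf K\text{ a.e.},\ -\operatorname{div}\tau=f(t)\}.
$$
Given $\sigma(0)\in\mathcal K(0)$, the stress is the unique $\sigma\in H^1(0,T;L^2)$ such that
$$
\sigma(t)\in\mathcal K(t),\qquad \int_{\mathbb T^3}(\mathbf A\dot\sigma-\dot{\mathsf E})\cdot(\sigma-\tau)\,dx\le0\quad\text{for all }\tau\in\mathcal K(t),\tag{2.1}
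$$
see [7, 13, 16]. It belongs to $L^\infty(0,T;H^1)$. Indeed, the Yosida approximations satisfy
$$
\frac12\frac{d}{dt}\int\mathbf A\partial_k\sigma\cdot\partial_k\sigma\le-\int\partial_k^2\rho\cdot Ev,
$$
and the safe load condition bounds $Ev$ in $L^1$.

In both models, $(v,\sigma)(Mx,Mt)$ is the solution for the loading $M(f,\dot{\mathsf E})(Mx,Mt)$. On the torus we take $M\in\mathbb N$.

### 2.3. A stability estimate

The distance $\mathcal D$ between two periodic states is defined by
$$
\mathcal D^2=\int_{\mathbb T^3}\big(\varrho|v-\tilde v|^2+\mathbf A(\sigma-\tilde\sigma)\cdot(\sigma-\tilde\sigma)\big)\,dx.
$$
For two solutions with the same loading, $\mathcal D$ is nonincreasing in time.

**Lemma 2.1.** *Let $(v,\sigma)$ be a periodic solution. Let $\tilde v$, $\tilde\sigma\in\mathbf K$ and $\tilde\lambda\ge0$ be smooth and periodic, with*
$$
\varrho\dot{\tilde v}-\operatorname{div}\tilde\sigma=f+\varrho R_1,\qquad \mathbf A\dot{\tilde\sigma}+\tfrac12\tilde\lambda\tilde\sigma_D=E\tilde v+\dot{\mathsf E}+R_2 .
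$$
*Then, for $t\ge t_0$,*
$$
\mathcal D(t)\le C\Big[\mathcal D(t_0)+\int_{t_0}^t(\|R_1\|_2+\|R_2\|_2)+\Big(\int_{t_0}^t\!\!\int_{\mathbb T^3}\tilde\lambda\,(2-|\tilde\sigma_D|^2)\Big)^{1/2}\Big].
$$

*Proof.* Test the difference of the equations with $(v-\tilde v,\sigma-\tilde\sigma)$. If $\varrho=0$, use instead (2.1) with $\tau=\tilde\sigma$. Since $\lambda\sigma_D\cdot(\sigma-\tilde\sigma)\ge0$ and $2\tilde\sigma_D\cdot(\sigma-\tilde\sigma)\le2-|\tilde\sigma_D|^2$, we obtain
$$
\frac d{dt}\mathcal D^2\le C\mathcal D\,(\|R_1\|_2+\|R_2\|_2)+\frac12\int\tilde\lambda\,(2-|\tilde\sigma_D|^2).
$$
The claim follows by integration. ∎

## 3. Small loads near a state of pure shear

In this section $\varrho\in\{0,1\}$ and all fields are periodic. We prove the following result.

**Proposition 3.1 (Norm inflation).** *There is an interval $I_*\subset(0,1)$ of positive length with the following property. Let $1<s<2<p<\infty$, $k\in\mathbb N$ and $\varepsilon>0$. Then there exist $\varepsilon'>0$ and a loading of $C^k$ norm at most $\varepsilon$, compactly supported in $0<t<1$ and with $f$ of zero mean, such that the solution starting from $(0,S)$ satisfies*
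$$
\|F\|_{W^{s,1}(\mathbb T^3)}\ge\frac1\varepsilon\quad\text{and}\quad\|F\|_{W^{1,p}(\mathbb T^3)}\ge\frac1\varepsilon
$$
*whenever $t\in I_*$ and $\|F-\sigma(t)\|_2\le\varepsilon'$.*

The construction depends on a large integer $N$, through the parameters
$$
\delta=e^{-N^{1/4}},\qquad h=\delta^3,\qquad a_0=e^{-N^{1/2}},\qquad q=\lfloor e^{N^{3/4}}\rfloor,\qquad \ell=3^{-N}h .
$$
In the list $N,\ 1/\delta,\ 1/a_0,\ q,\ 1/\ell$, each term eventually exceeds every power of the preceding one. We also set $a_j=3^{-j}(1-1/N)^ja_0$ and $a=a_N$. For large $N$,
$$
a_0\ell/4\le ah\le a_0\ell,\qquad \ell/q\le a=o(\ell).\tag{3.1}
$$
Constants $C$ do not depend on $N$. A family of loadings is called *negligible* if it tends to zero in every $C^k$ as $N\to\infty$.

### 3.1. Layered solutions

Write $x=x_3$, and denote $\partial_x$ by a prime. For a velocity $v(x,t)e_1$, a force $f(x,t)e_1$, a stress $\tau S+Z(z)$ and a mean strain $\mathsf E=\frac12(\gamma(t)S+Z(e(t)))$, system (1.1) becomes
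$$
\varrho\dot v-\tau'=f,\qquad \dot\tau+\lambda\tau=v'+\dot\gamma,\qquad \dot z+\lambda z=\dot e.\tag{3.2}
$$
Here $\tau^2+|z|^2\le1$, and $\lambda\ge0$ vanishes where the inequality is strict.

For $\varrho=1$ the evolution preserves this form, because the Yosida approximations do. For $\varrho=0$ and $f=0$, we solve the sweeping process $(\dot\gamma-\dot\tau,\dot e-\dot z)\in N_{\mathcal C}(\tau,z)$, where $N_{\mathcal C}$ is the normal cone to
$$
\mathcal C=\{(\tau,z)\in\mathbb R\times L^2(\mathbb T;\mathbb C):\ \tau^2+|z|^2\le1\}.
$$
When $|\tau|<1$, every normal has the form $(\tau\int\lambda,\lambda z)$ with $\lambda\in L^2$ as above. To see this, first vary $z$ alone, and then vary $\tau$ while dilating $z$. Hence, as long as $|\tau|<1$, we obtain a solution of (3.2) with $v'=\tau(\lambda-\int\lambda)$. It gives the solution of (2.1).

### 3.2. Folding

**Lemma 3.2.** *Fix $C_0\ge64$ and let $I=[-h,h]$. For large $N$ there are a negligible loading, compactly supported in $0<t<3/4$ and with $f$ of zero mean, and a function $r_N\in H^1(\mathbb T;\mathbb C)$ supported in $I$, with the following properties.*

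1. *We have $|r_N|\le4a$, $|\operatorname{Im}r_N|\le a/N$ and $\|r_N'\|_2\le Ca\sqrt h/\ell$.*
2. *There are $3^N$ non-overlapping subintervals of $I$, across each of which $\operatorname{Re}r_N$ changes by at least $5a$.*
3. *The solution starting from $(0,S)$ is layered. At $t=3/4$ it satisfies*
$$
\varrho v=0,\qquad \tau=\sqrt{1-C_0a^2},\qquad z=r_N-\int_{\mathbb T}r_N,\tag{3.3}
$$
*on all of $\mathbb T$ if $\varrho=0$, and for $|x|\le1/5$ if $\varrho=1$.*

*Proof.* The argument has five steps. Set $\bar\tau=\sqrt{1-\delta^2}$.

**Step 1: The first oscillation.** Let $\phi\in C_c^\infty(-1,1)$ have range $[-1,1]$, and put $r_0=3a_0\phi(x/h)$. We divide $[0,1/4]$ into three parts. In each of them $\vartheta(t)$ increases smoothly from $0$ to $1$ and is constant near the ends.

- In the first part, $z=\vartheta\delta$, $\tau=\sqrt{1-z^2}$ and $\lambda=0$.
- In the second, $z=\delta-\vartheta(3a_0-r_0)$, $\tau=\sqrt{1-z^2}$ and $\lambda=-\dot z/z\ge0$.
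- In the third, $\lambda=0$ and $(\tau,z)$ is interpolated linearly in $\vartheta$ to $(\bar\tau,r_0)$.

In each case $\dot z+\lambda z$ is independent of $x$. Thus (3.2) defines $\dot e$, $\dot\gamma$, a velocity of zero mean, and $f$. This loading is negligible. At $t=1/4$ the state is $(v,\tau,z)=(0,\bar\tau,r_0)$.

**Step 2: The cycles.** For the rest of this proof $f=0$. Divide $[1/4,1/2]$ into $N$ cycles of length $2T_0$, where $T_0=1/(8N)$, and number them $j=0,\dots,N-1$. Let $\eta=N^{-3}$.

In the first half of cycle $j$, let $n(t)$ and $d(t)$ be the functions of Lemma A.1, rescaled to this interval. We set
$$
\dot\gamma=0,\qquad e=\omega(t)\,\big(\delta-a_j(d+\eta)\big)\,n .
$$
Here $0\le\omega\le1$ is a rescaled fixed cut-off function, which vanishes near the ends and equals $1$ where $d<5$.

In the second half we set $e=0$. If $\varrho=1$, we keep $\dot\gamma=0$. If $\varrho=0$, we take for $\dot\gamma$ the multiple of a rescaled fixed bump function that brings $\tau$ back to $\bar\tau$.

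Let $r=z-e$, so that $\dot r=-\lambda z$. Comparison of the solution with its translates gives
$$
\varrho\|v'\|_2^2+\|\tau'\|_2^2+\|r'\|_2^2\le\|r_0'\|_2^2=Ca_0^2/h.\tag{3.4}
$$

We claim that $0\le\tau\le\bar\tau$. For $\varrho=0$ this follows from the equation $\dot\tau=-\tau\int\lambda$ in the first half of each cycle; Step 3 will show that the second half is elastic.

For $\varrho=1$, compare with the homogeneous elastic solution $(0,\bar\tau,e(t))$. Together with (3.4), this gives $\|\tau-\bar\tau\|_{H^1}\le\|r_0\|_{H^1}\to0$, so that $\tau\ge0$. Integration along characteristics then yields
$$
(\tau-\bar\tau\pm v)(x,t)=-\int_{1/4}^t(\lambda\tau)(x\pm(t-t'),t')\,dt'\le0,\tag{3.5}
$$
which proves the claim.

**Step 3: The effect of one cycle.** Let $r_j$ be the value of $r$ at the beginning of cycle $j$. Assume that $r_j$ is supported in $I$ and that $|r_j|\le4a_j$.

In the first half of the cycle, let $y\in\mathbb C$ satisfy $|y|\le4a_j$ and $y\cdot n\le a_jd$. Then
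$$
|y+e|^2\le(|e|+a_jd)^2+16a_j^2\le(\delta-\eta a_j)^2+16a_j^2\le(\delta-\eta a_j/2)^2 .
$$
Where $\lambda>0$, we have $|z|^2=1-\tau^2\ge\delta^2$. Therefore
$$
\lambda\,z\cdot(r-y)\ge\tfrac12\eta\delta a_j\lambda.\tag{3.6}
$$

With $y=0$, this gives $\partial_t|r|^2\le-\eta\delta a_j\lambda$. Hence $|r|$ is nonincreasing, and $\lambda=0$ outside $I$. The second half of the cycle is elastic, since there $|z|\le4a_j<\delta$. Over the whole cycle we get
$$
\iint\lambda\,dx\,dt\le\frac{Cha_j}{\eta\delta}.
$$

We deduce that, over the first half of the cycle,
$$
\int(\bar\tau-\tau)(x,t)\,dt\le\iint\lambda\le\frac{Cha_j}{\eta\delta}\qquad\text{for a.e. }x\in I.\tag{3.7}
$$
For $\varrho=0$ we even have $\bar\tau-\tau\le\iint\lambda$, which also shows that $\dot\gamma$ is negligible. For $\varrho=1$, integrate (3.5) in time. Only the times $t'\ge t-2h$ contribute when $x\in I$. Since $2h<T_0$, the earlier cycles play no role.

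Now fix $x\in I$. Let $y(t)$ be $a_j$ times the curve of Lemma A.1 starting from $r_j(x)/a_j$, rescaled in time. Then $\dot y=-\mu n$ with $0\le\mu\le CNa_j$. Where $\mu>0$, we have $y\cdot n=a_jd$ and $\omega=1$. The constraint gives $|z|\le\delta+(\bar\tau-\tau)/\delta$, so at these times
$$
(r-y)\cdot n\le\eta a_j+(\bar\tau-\tau)/\delta .
$$
Combining this with (3.6), we find
$$
\tfrac12\partial_t|r-y|^2\le CNa_j\big(\eta a_j+(\bar\tau-\tau)/\delta\big).
$$
By (3.7), the square of the final error is at most $Ca_j^2(\eta+Nh/(\eta\delta^2))\le Ca_j^2N^{-3}$. For large $N$ we conclude that
$$
\big|r_{j+1}-a_j\Phi(\operatorname{Re}r_j/a_j)\big|\le a_{j+1}/N,\tag{3.8}
$$
where $\Phi$ is the map of Lemma A.1. By continuity, (3.8) holds at every point of $I$. It gives $|r_{j+1}|\le4a_{j+1}$, so the induction continues.

**Step 4: Counting the oscillations.** We claim that there are $3^j+1$ ordered points of $I$ at which $\operatorname{Re}r_j/a_j$ is alternately within $1/N$ of $-3$ and of $3$. This holds for $j=0$.

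Between a point of the first kind and an adjacent point of the second kind, choose successively points where the value is $-1$ and $1$. At these four points $\Phi$ takes the values $(1-1/N)\,(1,-1,1,-1)$. Since $(1-1/N)a_j=3a_{j+1}$, estimate (3.8) proves the claim for $j+1$.

Assertions 1 and 2 now follow from the claim, (3.8), (3.4) and (3.1).

**Step 5: Elastic adjustment.** During $[1/2,3/4]$ we increase $\gamma$ smoothly by $\sqrt{1-C_0a^2}-\bar\tau$, and we move $e$ proportionally from $0$ to $-\int r_N$. By convexity of $\mathbf K$, the response is elastic.

For $\varrho=1$ the free waves (3.5) are superposed on this response. They only lower $\tau$ slightly, and by time $3/4$ they have left $\{|x|\le1/5\}$. This proves assertion 3. The loading is negligible because $\delta N^k\to0$ for every $k$. ∎

We next locate the spectrum of $\zeta=\operatorname{Re}r_N$. Put $\Lambda=a\sqrt h$, so that $\|\zeta\|_2+\ell\|\zeta'\|_2\le C\Lambda$. Let $\chi_0\in C_c^\infty(-2,2)$ be even, nonincreasing on $[0,2)$, and equal to $1$ on $[-1,1]$. Set $D=-i\ell\partial_3$ and $P_k=\chi_0(D/k)$. Then
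$$
\|\zeta-P_k\zeta\|_2\le C\Lambda/k,\qquad \|(P_{1/k}\zeta)'\|_\infty\le Ca/(k\ell).\tag{3.9}
$$

**Lemma 3.3.** *There is $k_0\ge2$, independent of $N$, such that $\chi(\xi)=\chi_0(\xi/k_0)-\chi_0(k_0\xi)$ satisfies $\|\chi(D)\zeta\|_2\ge\Lambda/C$.*

*Proof.* At least half of the $3^N=h/\ell$ intervals in Lemma 3.2 have length at most $4\ell$. By (3.9), for large $k$ the function $\zeta^\sharp=\zeta-P_{1/k}\zeta$ changes by at least $4a$ across each of them. Consequently
$$
\|\zeta^\sharp\|_2\|\zeta'\|_2\ge\int|\zeta^\sharp||(\zeta^\sharp)'|\ge2a^2h/\ell.
$$
Thus $\|\zeta^\sharp\|_2\ge\Lambda/C$, with $C$ independent of $k$. We conclude by the first inequality in (3.9), taking $k=k_0$ large. ∎

### 3.3. Concentration

*Proof of Proposition 3.1.* Let $K\ge2k_0$ be a constant to be chosen. Constants that depend on $K$ are written $C_K$. We apply Lemma 3.2, with $C_0=C_0(K)$ fixed in Step 2, and continue the loading after $t=3/4$.

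**Step 1: A comparison field.** Let $\nu,J,\Gamma,W,V$ be as in Lemma A.2. Fix $\theta_0\in(0,1]$, independent of $N$ and $K$, such that $V(X,y)\ge y^2/C$ for $X\in J$ and $|y|\le2k_0\theta_0$. Set
$$
I_*=\Big[\frac34+\frac1{20c},\ \frac34+\frac1{10c}\Big].
$$
Let $\theta(t)$ be smooth and nondecreasing, zero near $t=3/4$, and equal to $\theta_0$ from the beginning of $I_*$ on.

Put $\beta=1-2/c^2$ and $c_0=\sqrt{2+2\beta}$. These constants satisfy
$$
\mathbf A\operatorname{diag}(c_0^2,2\beta,0)=\operatorname{diag}(1,0,-\beta).\tag{3.10}
$$
Let $\zeta_K=P_K\zeta-\int\zeta$, and let $\partial_i^{-1}$ denote the primitive of zero mean. We define
$$
b=c_0q\ell\,\theta\,\nu(qx_1),\qquad g=\Gamma(qx_1,\theta D)\zeta_K,
$$
$$
w_1=\frac{-i}{c_0q}W(qx_1,\theta D)\zeta_K,\qquad w_3=-\beta\,\partial_3^{-1}\partial_1w_1 .
$$
These functions are real, because $\Gamma$ is even and $W$ is odd in $y$. By (A.1),
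$$
c_0^2\partial_1^2w_1=b\,\partial_3g,\qquad \dot g=-b\,\partial_3\dot w_1.\tag{3.11}
$$

With $\tau_0=\big(1-b^2-C_0a^2(1+\theta^2\nu^2)\big)^{1/2}$, where $\nu=\nu(qx_1)$, we set
$$
\tilde\sigma=\begin{pmatrix}c_0^2\partial_1w_1&b+g&\tau_0-bg\\ b+g&2\beta\partial_1w_1&-\partial_3^{-1}\partial_1g\\ \tau_0-bg&-\partial_3^{-1}\partial_1g&\partial_3^{-1}\partial_1(bg)\end{pmatrix}.
$$
Finally, let
$$
\lambda_0=\dot\theta/q,\qquad \bar v=\partial_1^{-1}(\dot b+\lambda_0b),\qquad \tilde v=(\dot w_1,\bar v,\dot w_3),\qquad \tilde\lambda=\lambda_0+\partial_3\dot w_1 .
$$
The loading is
$$
f=(0,\ \varrho\dot{\bar v}-\partial_1b,\ -\partial_1\tau_0),\qquad \dot{\mathsf E}=\tfrac12\lambda_0S,
$$
cut off smoothly after $I_*$. It is independent of $x_3$, and $f$ has zero mean. It is negligible, since $q\to\infty$ and $q^k\ell\to0$ for every $k$.

**Step 2: The error.** For a multiplier $M(D)$, the norm $\|M(D)\zeta_K\|_\infty$ is at most $C_Ka$ times the $C^2$ norm of $M$ on $[-2K-1,2K+1]$. Lemma A.2 therefore gives
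$$
|g|\le C_Ka(1+\theta|\nu|),\qquad |\partial_1w_1|+q|\ddot w_1|\le C_Ka,\qquad |\partial_3\dot w_1|\le C_K\frac a\ell\,\lambda_0 .\tag{3.12}
$$
By (3.1), we have $0\le\tilde\lambda\le C/q$ for large $N$.

Write $O_*(\ell^2)$ for a quantity bounded by $C_Kq^C\ell^2$. Such a quantity is $o(a/q)$. The functions $w_3$, $\partial_1w_3$, $\tilde\sigma_{13}-1$, $\tilde\sigma_{23}$ and $\tilde\sigma_{33}$ are $O_*(\ell^2)$, and so are their first two time derivatives. For $w_3$ and $\tilde\sigma_{23}$ we use here that $W$ and $\Gamma-1$ vanish at $y=0$, so that $\partial_3^{-1}$ gains a factor $\ell$.

In $|\tilde\sigma_D|^2$ the terms containing $bg$ cancel to leading order. Hence, for large $N$,
$$
\big|\tfrac12|\tilde\sigma_D|^2-\tau_0^2-b^2\big|\le C_Ka^2(1+\theta^2\nu^2),
$$
with $C_K$ independent of $C_0$. We fix $C_0\ge\max(C_K,64)$. Then $\tilde\sigma\in\mathbf K$. Since $\|\nu\|_2\le C$, we also have $\int(2-|\tilde\sigma_D|^2)\,dx\le C_Ka^2$.

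By (3.11), $\operatorname{div}\tilde\sigma=(0,\partial_1b,\partial_1\tau_0)$. So the first equation of Lemma 2.1 holds with $R_1=(\ddot w_1,0,\ddot w_3)$. By (3.10) and (3.11),
$$
2\big(E\tilde v+\dot{\mathsf E}-\mathbf A\dot{\tilde\sigma}\big)=\tilde\lambda\,(S+Z(b))+O_*(\ell^2).
$$
Since $\|\tilde\sigma_D-S-Z(b)\|_2\le C_Ka$, we get $\|R_1\|_2+\|R_2\|_2\le C_Ka/q$.

Let $\hat\sigma$ be the stress of the solution whose state at $t=3/4$ is given by (3.3) on the whole torus. By (3.9) and Lemma 3.2, its initial distance to the comparison field is at most $C\Lambda(1/K+1/N)$. Since $qh\to\infty$, Lemma 2.1 yields, for large $N$ and $t\in I_*$,
$$
\|\hat\sigma-\tilde\sigma\|_2\le C\Lambda\Big(\frac1K+\frac1N\Big)+C_Kaq^{-1/2}\le\frac{C\Lambda}K.\tag{3.13}
$$

**Step 3: The lower bound.** Let $t\in I_*$, and put $\psi=\mathbf 1_J(qx_1)\,\chi(D)\zeta$. Then $\|\psi\|_2\le C\Lambda q^{-1/2}$. Recall that $0\le\chi\le1$ and that $\chi$ is supported in $\{1/k_0\le|\xi|\le2k_0\}$. Parseval's identity, the formula $1-\Gamma=\nu V$ and Lemma 3.3 give
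$$
\int(\zeta_K-g)\psi\,dx\ge\frac1C\Big(\int_J\nu\Big)\|\chi(D)\zeta\|_2^2\ge\frac{\Lambda^2}{C\sqrt q}.
$$
Moreover, $\int b\psi=0$ and $|\int\zeta_K\psi|\le C\Lambda^2/q$. None of these constants depends on $K$. By (3.13), we can therefore fix $K$ so large that
$$
\Big|\int\hat\sigma_{12}\psi\Big|\ge\frac{\Lambda^2}{C\sqrt q}\qquad\text{for all large }N.
$$

If $\varrho=0$, then $\hat\sigma=\sigma$. If $\varrho=1$, finite speed of propagation gives $\hat\sigma=\sigma$ for $|x_3|\le1/10$. On the rest of the torus $\psi=O(\ell^3)$, by the decay of the kernel of $\chi(D)$, while $|\sigma_{12}|,|\hat\sigma_{12}|\le1$. In both cases, every $F$ with $\|F-\sigma(t)\|_2\le\varepsilon':=\ell^2$ satisfies
$$
\frac{a^2h}{C\sqrt q}\le\Big|\int F_{12}\psi\Big|\le4a\,q^{1/p-1}\|\chi(D)F_{12}\|_p\qquad(1\le p<\infty).
$$

Since $\chi$ vanishes near $0$, we have $\|\chi(D)F\|_p\le C\ell^s\|F\|_{W^{s,p}}$ for $1\le s<2$. Using (3.1), we arrive at
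$$
\|F\|_{W^{s,p}(\mathbb T^3)}\ge C^{-1}a_0\,\ell^{\,1-s}\,q^{\frac12-\frac1p}.
$$
The right-hand side tends to infinity if $s>1$, and also if $s=1$ and $p>2$. It remains to take $N$ large. ∎

## 4. The dynamical model

In this section $\varrho=1$ and $\mathsf E=0$. The notation of Sections 4.1 and 4.2 is independent of Section 3.

### 4.1. A self-similar implosion

Let $r=|x|$, $\hat x=x/r$ and $\Theta=\hat x\otimes\hat x-\frac13\mathrm{Id}$. Consider a displacement $u(r,t)\hat x$, a plastic strain $p(r,t)\Theta$ and a stress $m\,\mathrm{Id}+\tau\Theta$. With $Y=\sqrt3$, the equations are
$$
m=\kappa\Big(u_r+\frac{2u}r\Big),\qquad \tau=2\Big(u_r-\frac ur-p\Big),\qquad f=\ddot u-c^2\Big(u_r+\frac{2u}r\Big)_r+\frac43p_r+\frac{4p}r.\tag{4.1}
$$
They are supplemented by the conditions $|\tau|\le Y$, $\tau\dot p\ge0$, and $\dot p=0$ where $|\tau|<Y$.

**Lemma 4.1.** *There is a radial solution with $f=0$ which has the following properties, for some $\alpha<0$ and $\tau_*\ne0$.*

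1. *If $\xi:=r+c(t-1)$ is less than a small positive multiple of $r$, then $p=0$, $|\tau|<Y$ and*
$$
u=u_{in}:=\frac{\alpha}{3c}\,\partial_r\Big(\frac{\xi_+^3}r\Big).
$$
2. *For $t>1$ and $r\to0$, we have $\tau\to\tau_*$ and $m=2\tau_*\log\frac{t-1}r+\mathrm{const}+o(1)$.*

*Proof.* The equations are odd, so it suffices to construct such a solution with $\alpha>0$.

**Step 1: The profile equation.** Let $\theta=(t-1)/r$, $u=rU(\theta)$ and $p=p(\theta)$. Put $V=U'$, $Q=1-c^2\theta^2$ and $\epsilon=-\theta V$. Then $m=\kappa(3U-\theta V)$ and $\tau=2(\epsilon-p)$. The equation of motion reads
$$
QV'=-2c^2\theta V-4p+\tfrac43\theta p'.\tag{4.2}
$$
In terms of $A=V/Q$, this is $Q^2A'=\frac43\theta p'-4p$. It implies
$$
(1-\kappa\theta^2)\,\epsilon'=G+\tfrac23\theta^2\tau',\qquad G:=-(1-3\kappa\theta^2)V-2\theta\tau .
$$

We take $U=p=0$ for $\theta\le-1/c$, and $V=\alpha Q$ immediately after. On $(-1/c,1/c)$ we follow the elastic law $p'=0$, except when $|\tau|=Y$ and $G\tau>0$. There we follow the plastic law $\tau'=0$. Each law is a linear differential equation for $(V,\tau)$. The first gives $\epsilon'=G/Q$, and the second gives $p'=\epsilon'=G/(1-\kappa\theta^2)$. So the flow rule holds, and the two vector fields agree on $\{G=0\}$.

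The function $\theta Q$ attains its extreme values $\pm M$ at $\pm\theta_*$, where $\theta_*=1/(\sqrt3c)$. For $\alpha=\alpha_*:=Y/(2M)$ the solution is elastic, with $G=-\alpha_*Q(1-3c^2\theta^2)$. It reaches $|\tau|=Y$ only at $\pm\theta_*$, and these are simple zeros of $G$. Near these two points of the orbit, both vector fields cross $\{G=0\}$ transversally.

Now let $\alpha$ be slightly larger than $\alpha_*$. There is one plastic interval near $-\theta_*$. It ends at a zero $\theta_1$ of $G$, with $p(\theta_1)=p_1>0$. There is at most one further plastic interval $I_2$, near $\theta_*$. It ends at a zero $\theta_2$ of $G$, and on it $-p'$ is comparable to $\theta_2-\theta$. Afterwards $p$ has a constant value $p_\infty$. Both $p_1$ and $p_\infty$ tend to $0$ as $\alpha\downarrow\alpha_*$.

**Step 2: The final plastic strain is not zero.** Suppose that $p_\infty=0$ along a sequence $\alpha\downarrow\alpha_*$. Then $|I_2|$ is comparable to $\sqrt{p_1}$.

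At $\theta_1$ and $\theta_2$ we have $\epsilon'=p'=0$, and so $A'=O(p_1)$. Since $\epsilon=-A\theta Q$, it follows that $\theta_1=-\theta_*+O(p_1)$ and $\theta_2=\theta_*+O(p_1)$. Moreover, $\epsilon(\theta_1)=Y/2+p_1$ and $\epsilon(\theta_2)=-Y/2$. Using the equation for $A$ and Fubini's theorem, we get
$$
\frac{p_1}M+O(p_1^2)=A(\theta_1)-A(\theta_2)=\int_{I_2}L\,|p'|\,d\theta,\qquad L(\theta):=\int_{\theta_1}^\theta\frac4{Q^2}+\frac{4\theta}{3Q^2}.
$$

We have $L(\theta_2)=L_*+O(p_1)$ for a constant $L_*$, and $L'$ is positive near $\theta_*$. Therefore
$$
(L_*-1/M)\,p_1+O(p_1^2)=\int_{I_2}(L(\theta_2)-L)\,|p'|\,d\theta
$$
lies between two positive multiples of $p_1^{3/2}$. This is impossible, whether or not $L_*=1/M$. We may thus fix $\alpha$, as close to $\alpha_*$ as needed, with $p_\infty\ne0$.

**Step 3: Continuation to the center.** We keep $p=p_\infty$ for all larger $\theta$. From $A'=-4p_\infty/Q^2$ we find that $V\to-2p_\infty/c$ as $\theta\uparrow1/c$. For $\theta>1/c$ we set
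$$
V=4p_\infty Q\int_\theta^\infty Q^{-2}.
$$
This function solves (4.2) and has the same limit at $1/c$. At infinity,
$$
V=-\frac{4p_\infty}{3c^2\theta}+O(\theta^{-3}).
$$
Since $p_\infty$ is small, $|\tau|<Y$ near $\theta=1/c$ and beyond. Assertion 2 follows, with $\tau_*=-2\kappa p_\infty/c^2$.

Finally, the first derivatives of the velocity and of the stress are bounded by $Cr^{-1}(1+\log_+|\theta-1/c|^{-1})$. So we have a solution in the sense of Section 2.2. ∎

### 4.2. Producing the incoming wave from smooth data

The acceleration of $u_{in}$ jumps across $\{\xi=0\}$. We now create this jump by plastic flow.

**Lemma 4.2.** *There are $\varepsilon>0$ and a smooth radial force, vanishing near $r=0$ and near $t=-1/2$, with the following property. The solution with zero data at $t=-1/2$ agrees with that of Lemma 4.1 in the cone $\{t\ge1/4,\ \xi\le\varepsilon\}$.*

*Proof.* We work for $|t|\le1/2$, with the coordinate $y=r-c$, so that $\xi=y+ct$. Fix $b\in(\sqrt\kappa,c)$, and let $d_\pm=bt\pm y$.

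Let $\mu(t)\ge0$ be smooth, zero for $t\le-1/4$, equal to $e^{-1/(t+1/4)}$ just after $-1/4$, and positive on $(-1/4,0]$. We prescribe
$$
\dot p=\mu\mathbf 1_P,\qquad P=\{t\ge-1/4,\ d_+\le0,\ d_-\le0\}.
$$
The set $P$ is a triangle with tip at $(y,t)=(0,0)$. We can write $p=\int^t\mu+p_++p_-+p_0$, where all terms vanish initially and
$$
\dot p_\pm=-\mu\mathbf 1_{\{d_\pm>0\}},\qquad \dot p_0=\mu\mathbf 1_{\{|y|<bt\}}.
$$
To each of $p_+,p_-,p_0$ we shall associate a displacement for which the force in (4.1) is smooth. The corresponding values of $\tau$ are denoted by $\tau_+,\tau_-,\tau_0$.

**Step 1: The two fronts.** Since $b\ne c$, the equation $f=0$ determines recursively a formal series $u_\pm=\sum_{j\ge2}u_{\pm,j}(t)d_\pm^j$. By Borel's lemma it is the Taylor series of a smooth function on $\{d_\pm\ge0\}$, supported in a thin strip and in $\{t\ge-1/4\}$. We extend this function by zero. The resulting force is flat on $\{d_\pm=0\}$, and hence smooth for $r>0$.

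At first order the recursion gives $(c^2-b^2)\partial_ru_\pm=\frac43p_\pm$, with $p_\pm=-\mu d_\pm/b$. So the Taylor series of $\tau_\pm$ begins with
$$
-k\mu(t)\,d_\pm,\qquad k=\frac{2(b^2-\kappa)}{b(c^2-b^2)}>0 .\tag{4.3}
$$
Its $j$-th coefficient is a combination of $\mu,\dots,\mu^{(j-1)}$ with smooth coefficients. For $-1/4<t\le0$ it is thus bounded by $C_j\mu\,(t+1/4)^{2-2j}$.

Consider the Taylor polynomial of any degree $n$. If $d_\pm$ is less than a small multiple of $(t+1/4)^2$, the term (4.3) dominates and the polynomial is nonpositive. Otherwise all its coefficients are $O(d_\pm^n)$. It follows that the positive part of $\tau_\pm$ is $O(d_\pm^n)$ for every $n$, uniformly for $t\le0$. Averaging its nondecreasing majorant over dilations, we obtain a smooth function $\omega\ge0$, vanishing on $(-\infty,0]$, such that
$$
\tau_\pm\le\omega(d_\pm)\qquad\text{for $t\le0$ and small }d_\pm.\tag{4.4}
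$$

**Step 2: The wave emitted at the tip.** Let $u_0=\partial_r(\psi/r)$, where $\psi$ is given by d'Alembert's formula for
$$
\ddot\psi-c^2\psi_{rr}=-H,\qquad H=r\Big(\frac43p_0+4\int_0^r\frac{p_0}{r'}\,dr'\Big),
$$
with zero data at $t=0$. Then $(u_0,p_0)$ satisfies (4.1) with $f=0$, and is supported in $\{|y|\le ct\}$. The function $H$ is Lipschitz, and is smooth in each of the sectors bounded by the rays $y=0$ and $y=\pm bt$. These rays are transversal to the characteristics, so $u_0\in C^{1,1}$.

Let $v_0=\dot u_0$, and let $\Sigma=m_0+\frac23\tau_0$ be the corresponding radial stress. From (4.1),
$$
(\partial_t\mp c\partial_r)(\Sigma\pm cv_0)=-\tfrac43\dot p_0+O(t),\qquad \partial_t(c^2\tau_0-2\Sigma)=-2\kappa\dot p_0+O(t).
$$
Since $\dot p_0\ge0$, we deduce that $\tau_0\le Ct_+^2$. By (4.3) and the identity $d_++d_-=2bt$, the sum $\tau^\sharp=\tau_++\tau_-+\tau_0$ is nonpositive near the tip. Together with (4.4), this gives
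$$
\tau^\sharp=0\ \text{ on }P,\qquad \tau^\sharp\le\omega(d_+)+\omega(d_-)\ \text{ near }P.\tag{4.5}
$$

For $t>0$ and $y\le-bt$ we have $\psi=F(\xi)$, where
$$
F(\xi)=-\frac1{2c}\iint_{\{t'\ge0,\ -bt'\le y'\le\xi-ct'\}}H\,dy'\,dt'.
$$
Dilating the variables by $\xi$ shows that $F$ is smooth for small $\xi\ge0$. It also shows that a term $t^n$ in $\mu$ contributes $-F_n\xi^{n+3}+O(\xi^{n+4})$, with $F_n>0$. We can therefore choose the Taylor series of $\mu$ at $0$ recursively, so that $F-\frac\alpha{3c}\xi_+^3$ is smooth across $\xi=0$. Since $\alpha<0$, this choice has $\mu(0)>0$, as required.

**Step 3: A smooth correction.** Let $u^\sharp=u_++u_-+u_0$, and let
$$
\mathcal Z=\{1/4\le t\le1/2,\ \xi\le\varepsilon\},
$$
with $\varepsilon$ small. Near $\mathcal Z$, the plastic strain $p$ vanishes, the difference $u_{in}-u^\sharp$ is smooth, and assertion 1 of Lemma 4.1 applies.

Let $\tilde\tau$ be any smooth function vanishing near $r=0$. Adding $\tilde u=r\int_0^r\tilde\tau/(2r')\,dr'$ to $u^\sharp$ changes the force by a smooth function, and gives
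$$
\tau=\tau^\sharp-2\int^t\mu+\tilde\tau.
$$
We choose $\tilde\tau$ locally as follows.

- Near $P$, we take $\tilde\tau=Y+2\int^t\mu-\omega(d_+)-\omega(d_-)$. By (4.5), we then have $|\tau|\le Y$ there, and $\tau=Y$ on $P$.
- Near $\mathcal Z$, we take $\tilde\tau=2(\partial_r-1/r)(u_{in}-u^\sharp)$.
- Near $r=0$ and near $t=-1/2$, we take $\tilde\tau=0$. This agrees with the preceding choice.
- Near any other point, we take the constant that makes $\tau$ vanish at that point.

The condition $|\tau|\le Y$ is convex. So these choices can be joined by a partition of unity, without altering the first three on the sets in question. The pair $(u^\sharp+\tilde u,p)$ then satisfies the flow rule, has a smooth force, and equals $(u_{in},0)$ on $\mathcal Z$.

We cut this force off between $t=1/4$ and $t=1/2$. It then vanishes in the whole cone, and finite speed of propagation concludes the proof. ∎

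### 4.3. The main result

**Theorem 4.3 (Optimality in the dynamical model).** *Let $\kappa>0$, $T>0$, and let $\Omega\subset\mathbb R^3$ be a nonempty open set. There is $f\in C_c^\infty(\Omega\times(0,\infty);\mathbb R^3)$ such that the solution of (1.1) with zero initial data has the following properties.*

1. *On $[0,T]$, the pair $(v,\sigma)$ is supported in a compact subset of $\Omega$ and is bounded in $H^1(\Omega)$.*
2. *$\sigma(T)\notin W^{s,1}(\Omega)$ for every $s>1$.*
3. *$\sigma(T)\notin W^{1,p}(\Omega)$ for every $p>2$.*
4. *There are $x_0\in\Omega$, $\tau_*\neq0$ and $m_*\in\mathbb R$ such that*
$$
\sigma(x_0+x,T)=\tau_*\,\hat x\otimes\hat x+\big(m_*-2\tau_*\log|x|\big)\,\mathrm{Id}+o(1)\qquad\text{as }x\to0 .
$$
*In particular, the pressure is unbounded and $\sigma_D(T)$ is discontinuous.*

*Proof.* Fix $T_1\in(1,1+\varepsilon/c)$, with $\varepsilon$ as in Lemma 4.2. We first work on $\mathbb R^3\times[-1/2,T_1]$.

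Let $\vartheta$ increase smoothly from $0$ to $1$ inside the interval $(-1/2,0)$. The force $\nabla(\frac14\ddot\vartheta\,Sx\cdot x)$ produces the elastic solution $(\frac12\dot\vartheta Sx,\vartheta S)$, which ends in the state $(0,S)$.

For each large $j$, apply Proposition 3.1 with $s=1+1/j$, $p=2+1/j$, $k=j+1$ and a small $\varepsilon_j$. The pair $(v+\dot{\mathsf E}x,\sigma)$ solves (1.1) with zero mean strain and force $f+\ddot{\mathsf E}x$. We cut this force off outside a fixed large ball, which does not change $\sigma$ on $[-2,2]^3\times[0,1]$.

Fix $t_*\in I_*$. Rescale the $j$-th solution with $M=4^j$, and translate it so that the point $(0,t_*)$ goes to $(2^{-j}e_1,T_1)$. Up to time $T_1$, the regions influenced by these forces are disjoint for large $j$.

We choose $\varepsilon_j$ so small that two conditions hold. First, the $j$-th force has $C^j$ norm at most $2^{-j}$. Second, on the $j$-th cube, the norms of $\sigma(T_1)$ in $W^{1+1/i,1}$ and $W^{1,2+1/i}$ exceed $j$ for all $2\le i\le j$. The sum of all the forces is then smooth, and the stress at time $T_1$ satisfies assertions 2 and 3.

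The solution of Lemma 4.2 satisfies assertion 4 at time $T_1$. Its force is radial, hence a gradient. We cut off its potential outside a large ball, and do the same with $\frac14\ddot\vartheta\,Sx\cdot x$. Both solutions become compactly supported, and their singularities are unchanged. We translate them apart and add them. A final rescaling and translation place the support in $\Omega$, move $T_1$ to $T$, and make the initial time positive. ∎

**Remark 4.4.** The solution vanishes near $\partial\Omega$, so it satisfies homogeneous Dirichlet or Neumann conditions. The force is a gradient plus the divergence of a smooth field that can be taken uniformly small. Hence the uniform safe load condition holds for the Dirichlet problem, and on a bounded Lipschitz domain the example meets all the hypotheses of the dynamic regularity theorem of [2].

## 5. The quasi-static model

**Theorem 5.1 (Optimality in the quasi-static model).** *Let $\kappa>0$, $T>0$ and $\varrho=0$. There is a $C^\infty$ loading on $\mathbb T^3\times[0,T]$, satisfying the safe load condition, such that the stress starting from $\sigma(0)=0$ belongs to $L^\infty(0,T;H^1(\mathbb T^3))$ and*
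$$
\int_0^T\|\sigma(t)\|_{W^{s,1}(\omega)}\,dt=\int_0^T\|\sigma(t)\|_{W^{1,p}(\omega)}\,dt=+\infty
$$
*for every $s>1$, every $p>2$ and every nonempty open set $\omega$. The same statement holds for $\varrho=1$.*

*Proof.* We reach the state $(0,S)$ at time $t_0=T/2$ by a uniform elastic strain. For $j\ge j_0$, with $j_0$ large, take the loading of Proposition 3.1 with $s=1+1/j$, $p=2+1/j$, $k=j$ and $\varepsilon=\varepsilon_j$. Let $\varepsilon_j'$ be the corresponding tolerance. We rescale this loading with $M=2^j$ and apply it on the interval
$$
\mathcal I_j=[t_0+2^{-j},\ t_0+2^{1-j}].
$$
Thus the finer loadings come first. If the $\varepsilon_j$ decrease fast enough, the total loading is smooth and safe. By uniqueness, the solution is $2^{-j}$-periodic until the end of $\mathcal I_j$.

Consider the $j$-th loading on the unit scale, and write $f=-\operatorname{div}\rho$ with $|\rho|+|\dot\rho|\le C\varepsilon_j$. Apply Lemma 2.1 with
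$$
\tilde v=0,\qquad\tilde\lambda=0,\qquad\tilde\sigma=(1-\sup|\rho|)S+\rho.
$$
It shows that this loading moves the state $(0,S)$ by at most $C\varepsilon_j$. The distance $\mathcal D$ is invariant under the rescaling. By the contraction property and continuity at $t_0$, the state at the beginning of $\mathcal I_j$ is therefore within $C\sum_{i>j}\varepsilon_i$ of $(0,S)$.

It follows that, throughout $\mathcal I_j$, the stress brought back to the unit scale is within $C\sum_{i>j}\varepsilon_i$ in $L^2$ of the stress in Proposition 3.1. We choose the $\varepsilon_i$ inductively so that this quantity is at most $\varepsilon_j'$ for every $j$. The lower bounds of the proposition then hold for the actual stress.

We also take $\varepsilon_j$ small enough to absorb the scaling factors. Then, on every cube of side $4\cdot2^{-j}$, the integrals over $\mathcal I_j$ of the $W^{1+1/i,1}$ and $W^{1,2+1/i}$ norms exceed $j$ for all $2\le i\le j$. Every nonempty open set contains such a cube for all large $j$, and the theorem follows. ∎

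**Remark 5.2.** The theorem excludes any interior estimate in these spaces for quasi-static solutions. Periodicity is used to keep the folding exactly one-dimensional, and we do not obtain the example from smooth Dirichlet data on a bounded domain. The unbounded stress of Theorem 4.3 relies on inertia, and no quasi-static analogue is claimed.

## Appendix

The first lemma describes the folding of a segment by a moving half-plane.

**Lemma A.1.** *Let $N\ge2$. There are smooth functions $n:[0,1]\to\{z\in\mathbb C:|z|=1\}$ and $d:[0,1]\to[0,5]$, with derivatives bounded independently of $N$ and with $d=5$ outside $[1/4,3/4]$, such that the following holds. Every $y_0\in\mathbb C$ with $|y_0|\le4$ is the starting point of a Lipschitz curve $y$ satisfying*
$$
|y|\le4,\qquad y\cdot n\le d,\qquad \dot y=-\mu n,\qquad 0\le\mu\le C,\qquad \mu\,(y\cdot n-d)=0,
$$
*and $y(1)=\Phi(\operatorname{Re}y_0)$. The function $\Phi$ is real, with $|\Phi|\le1-1/N$. It equals $\pm(1-1/N)$ at the point $\pm1$ and on the interval $[\mp3-1/N,\mp3+1/N]$.*

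*Proof.* We use two kinds of moves. Between moves we keep $d=5$, so that $n$ can be turned freely.

In the first kind, $n$ is fixed, while $d$ decreases to a value $d_0\ge0$ and returns to $5$. This projects $y$ onto the half-plane $\{y\cdot n\le d_0\}$.

The second kind is applied to real points $y$. We take $n=-i$ and lower $d$ to $0$. We then set $n=-ie^{i\vartheta}$ and $d=\sin\vartheta$, with $\vartheta$ increasing from $0$ to $\pi$. Finally we raise $d$ again. A point $y\le1$ stays at rest. A point $y>1$ follows the curve $1+(y-1)e^{i\vartheta}$, which lies on the boundary of the half-plane and has velocity $-(y-1)\dot\vartheta\,n$. The result is the fold $y\mapsto1-|y-1|$. Replacing $n$ by $-n$ gives the fold $y\mapsto-1+|y+1|$.

We now project onto the real axis (two moves), fold at $1$, fold at $-1$, and project onto $[-1+1/N,1-1/N]$ (two moves). Since $d\ge0$, the modulus $|y|$ never increases. The stated values of $\Phi$ follow by composing these maps. ∎

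The second lemma provides the profiles used in Section 3.3.

**Lemma A.2.** *For large $q$, let $J=[1/4,1/4+1/q]\subset\mathbb T$. There are smooth real functions $\nu(X)$ on $\mathbb T$ and $\Gamma,W,V$ of $(X,y)\in\mathbb T\times\mathbb R$ such that*
$$
-W_{XX}=y\nu\Gamma,\qquad \Gamma_y=-y\nu W_y,\qquad \Gamma=1-\nu V,\tag{A.1}
$$
*and the following properties hold, with constants independent of $q$.*

1. *The function $\nu$ is odd, $\|\nu\|_2\le C$, and $\nu\ge\sqrt q$ on $J$.*
2. *In the variable $y$, the function $W$ is odd, and $V$ is even and vanishes at $0$.*
3. *For bounded $y$, the functions $W$, $W_X$, $V$ and each of their $y$-derivatives are bounded. Every other derivative of $\nu,W,V$ is bounded by a power of $q$.*
4. *We have $V(X,y)\ge y^2/C$ for $X\in J$ and $|y|\le1/C$.*

*Proof.* On $[0,1/2]$, let $\nu$ be the sum of $\sin2\pi X$ and a nonnegative bump of height $\sqrt q$ and width $3/q$, constant on $J$. Extend it as an odd function.

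Let $\mathcal G$ be the inverse of $-\partial_X^2$ on odd functions. It is bounded from $L^1$ to $W^{1,\infty}$. Hence the operator $B\varphi=\nu\mathcal G(\nu\varphi)$ is bounded, uniformly in $q$, on the even functions of $L^2(\mathbb T)$. It is self-adjoint and nonnegative. We define
$$
\Gamma=(1+y^2B)^{-1/2}\mathbf 1,\qquad W=y\,\mathcal G(\nu\Gamma),\qquad V=\int_0^yy'\,W_y(\cdot,y')\,dy'.
$$
Then $\nu W_y=B(1+y^2B)^{-3/2}\mathbf 1$, which gives (A.1).

By the spectral theorem, the $y$-derivatives of $\Gamma$ are bounded in $L^2$. Those of $W$ and $V$ are therefore bounded in $W^{1,\infty}$. The remaining derivatives are estimated by differentiating $-W_{XX}=y\nu(1-\nu V)$.

Finally, $V=\frac12y^2\mathcal G\nu+O(y^4)$ uniformly in $X$ and $q$. The maximum principle gives $\mathcal G\nu\ge(2\pi)^{-2}\sin2\pi X$ on $[0,1/2]$, and assertion 4 follows. ∎

## References

[1] G. Alberti, G. Crippa, A. L. Mazzucato, *Loss of regularity for the continuity equation with non-Lipschitz velocity field*, Ann. PDE 5 (2019).

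[2] J.-F. Babadjian, A. Giacomini, M. G. Mora, *Spatial regularity for general yield criteria in dynamic and quasi-static perfect plasticity*, arXiv:2411.02167.

[3] J.-F. Babadjian, C. Mifsud, *Hyperbolic structure for a simplified model of dynamical perfect plasticity*, Arch. Ration. Mech. Anal. 223 (2017).

[4] A. Bensoussan, J. Frehse, *Asymptotic behaviour of the time dependent Norton–Hoff law in plasticity theory and $H^1$ regularity*, Comment. Math. Univ. Carolin. 37 (1996).

[5] M. Bulíček, J. Frehse, *A revision of results for standard models in elasto-perfect-plasticity theory*, Calc. Var. Partial Differential Equations 57 (2018).

[6] M. Bulíček, J. Frehse, M. Specovius-Neugebauer, *Regularity results for two standard models in elasto-perfect-plasticity theory with hardening*, arXiv:2006.12277.

[7] G. Dal Maso, A. DeSimone, M. G. Mora, *Quasistatic evolution problems for linearly elastic–perfectly plastic materials*, Arch. Ration. Mech. Anal. 180 (2006).

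[8] A. Demyanov, *Regularity of stresses in Prandtl–Reuss perfect plasticity*, Calc. Var. Partial Differential Equations 34 (2009).

[9] J. Frehse, M. Specovius-Neugebauer, *Fractional differentiability for the stress velocities to the solution of the Prandtl–Reuss problem*, Z. Angew. Math. Mech. 92 (2012).

[10] R. Hill, *The Mathematical Theory of Plasticity*, Clarendon Press, Oxford, 1950.

[11] A. López Ortega, M. Lombardini, D. J. Hill, *Converging shocks in elastic-plastic solids*, Phys. Rev. E 84 (2011), 056307.

[12] C. Mifsud, *Short-time regularity for dynamic evolution problems in perfect plasticity*.

[13] J.-J. Moreau, *Evolution problem associated with a moving convex set in a Hilbert space*, J. Differential Equations 26 (1977).

[14] G. A. Seregin, *Differentiability of local extremals of variational problems in the mechanics of perfect elastoplastic media*, Differentsial'nye Uravneniya 23 (1987).

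[15] G. A. Seregin, *Remarks on regularity up to the boundary for solutions to variational problems in plasticity theory*, Zap. Nauchn. Sem. POMI 233 (1996).

[16] P.-M. Suquet, *Sur les équations de la plasticité: existence et régularité des solutions*, J. Mécanique 20 (1981).
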